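# Greedy sequences have optimal logarithmic energy and optimal $L^2$ cap discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk, Kryvonos, Matzke and Saff proved that greedy Riesz $s$-energy sequences on $\mathbb S^d$ have a second-order energy term of optimal order when $d-2\le s<d$. We treat exponents $s\le 0$ in every dimension $d\ge2$. For the logarithmic kernel we obtain the sharp second term $-\frac1dN\log N+O(N)$. We obtain the optimal order $N^{1+s/d}$ for $d-1-\sqrt{d^2+1}<s<0$. This range contains $s=-1$, so every sequence that greedily maximizes the sum of distances has $L^2$ spherical cap discrepancy of the optimal order $N^{-1/2-1/(2d)}$. We also obtain sharp energy and Wasserstein bounds for greedy Green sequences on closed surfaces.

## 1. Introduction

Let $d\ge2$, $-2<s<d$, and let $\sigma$ be the uniform probability measure on $\mathbb S^d$. Put
$$K_s(x,y)=\tfrac1s|x-y|^{-s}\quad(s\ne0),\qquad K_0(x,y)=-\log|x-y|,\qquad I_s=\iint K_s\,d\sigma\,d\sigma .$$
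For $\omega_N=(x_1,\dots,x_N)$, let $E_s(\omega_N)=\sum_{i\ne j}K_s(x_i,x_j)$. By work of Wagner, Rakhmanov–Saff–Zhou, Kuijlaars–Saff, Brauchart and others (see [BHS, §6.4]), for large $N$,
$$\min_{\omega_N}E_s(\omega_N)-I_sN^2\quad\begin{cases}\asymp -N^{1+s/d},&0<s<d,\\ =-\frac1dN\log N+O(N),&s=0,\\ \asymp N^{1+s/d},&-2<s<0.\end{cases}\tag{1}$$

A sequence is *greedy* for a kernel $K$ if it starts with arbitrary distinct points $x_1,\dots,x_m$, $m\geq1$, and for each $n\ge m$ the point $x_{n+1}$ minimizes $\sum_{j\le n}K(\cdot,x_j)$. Ties may be broken arbitrarily.

### Previous results

* **$0<s<d$.** Bilyk, Kryvonos, Matzke and Saff [BKMS] proved that greedy sequences attain the order in (1) when $s\ge d-2$. The whole range $0<s<d$ appears in the preprint of Bilyk, Mastrianni, Matzke and Steinerberger [BMMS]. It also follows from Wagner's bound $\|U_n\|_1\ge cn^{s/d}$ for the centered potential $U_n$ of any $n$ points [W], since $\min U_n\le-\frac12\|U_n\|_1$. We claim nothing new in this range.
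* **$s=0$.** On $\mathbb S^2$, [BKMS] gives $E_0(\omega_N)-I_0N^2\le-cN\log N$ with an unspecified $c>0$. For $d\ge3$ the best upper bound I know is $O(N)$ [BMMS].
* **$-2<s<0$.** The best upper bound I know is again $O(N)$ [BMMS], the order given by independent random points. For $s=-1$ it gives $L^2$ cap discrepancy $O(N^{-1/2})$. Numerical experiments in [BMMS] suggest a rate at or near $N^{-3/4}$ on $\mathbb S^2$. Explicit, non-greedy $N$-point sets on $\mathbb S^2$ attaining that rate were recently found in [BMO].
* **The circle.** Sharp results are known for $d=1$, by one-dimensional methods [LW, LM, D].

### New results

Put
$$\alpha_d=\sqrt{d^2+1}-d+1\in(1,2).$$

**Theorem 1.** *Let $d\ge2$, and let $\omega_N$ consist of the first $N\ge2$ points of a greedy sequence for $K_s$ on $\mathbb S^d$.*

*(a) If $s=0$, then*
$$E_0(\omega_N)=I_0N^2-\tfrac1dN\log N+O(N).$$

*(b) If $-\alpha_d<s<0$, in particular if $-1\le s<0$, then*
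$$E_s(\omega_N)-I_sN^2\asymp N^{1+s/d}.$$

*(c) If $-2<s\le-\alpha_d$, then for every $\delta>0$,*
$$0\le E_s(\omega_N)-I_sN^2\le C_\delta N^{1-\frac{2}{2d-2-s}+\delta}.$$

*The constants depend only on $d,s,\delta$ and the initial points.*

Parts (a) and (b) match (1). Part (c) saves a power of $N$ over the previous bound but does not reach the order in (1). Whether that order holds for $-2<s\le-\alpha_d$ remains open.

Let $D_2(\omega_N)$ be the $L^2$ spherical cap discrepancy. Stolarsky's identity [Sto] says that $D_2(\omega_N)^2=c_dN^{-2}\big(E_{-1}(\omega_N)-I_{-1}N^2\big)$. Part (b) therefore gives the following.

**Corollary 2.** *If each new point maximizes the sum of its Euclidean distances to the previous points, then $D_2(\omega_N)\asymp N^{-\frac12-\frac1{2d}}$. This is the smallest possible order for $N$-point sets.*

On a closed connected Riemannian surface of area $V$, let $G$ be the mean-zero Green function, so that $-\Delta G(\cdot,y)=\delta_y-V^{-1}\mathrm{vol}$.

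**Theorem 3.** *Every greedy sequence for $G$ satisfies*
$$\sum_{i\ne j\le N}G(x_i,x_j)=-\frac{N\log N}{4\pi}+O(N),\qquad W_2\Big(\frac1N\sum_{j\le N}\delta_{x_j},\frac{\mathrm{vol}}V\Big)=O(N^{-1/2}).$$

Here $W_2$ is the quadratic Wasserstein distance. Brown and Steinerberger [BS, Theorem 3] proved $W_2=O(N^{-1/2}\sqrt{\log N})$ and asked whether the logarithm is necessary. For the Green kernel it is not.

### Method

We decompose the energy by position and scale and insert a weight. For a suitable class of weights, the main term in the change of the weighted energy is the potential at the new point minus an *average* of the potential. A greedy step makes this term nonpositive, and its size controls the local oscillation of the potential (§4). This dissipation controls the energy outside sparse exceptional sets (§5). We then go backwards in time through windows of doubling length. In each window we use a weight concentrated on small scales and near the exceptional sets (§§6–7). No separation of the points is needed.

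## 2. Setting

Let $X$ be a closed connected Riemannian manifold of dimension $d\ge2$, with distance $\rho$ and normalized volume $\sigma$. Put $D=\sqrt{-\Delta}$. Let $1,e_1,e_2,\dots$ be a real orthonormal basis of $L^2(\sigma)$ with $De_\nu=\xi_\nu e_\nu$ and $0<\xi_1\le\xi_2\le\cdots$. Sums over $\nu$ always omit the constant function. Given points $x_j$, write
$$\mu_n=\sum_{j\le n}\delta_{x_j},\qquad\hat\mu_n(\nu)=\sum_{j\le n}e_\nu(x_j).$$

We identify kernels with integral operators with respect to $\sigma$. Let $P_t=e^{t\Delta}$ and
$$\Omega_r(x,y)=r^{-d}\big(1+\rho(x,y)/r\big)^{-d-7},\qquad0<r\le1 .$$
We use three standard facts.

**(F1)** We have $\sigma(B(x,r))\asymp\min(1,r)^d$. By the local Weyl law [H], $\sum_{\xi_\nu\le\Xi}e_\nu(x)^2\le C\Xi^d$.

**(F2)** The heat kernel is positive and $P_t1=1$. By the Gaussian bounds [LY], $P_{r^2}(x,y)\le C\Omega_r(x,y)$ for $r\le1$. Also, for every $t>0$, we have $P_{\tau t^2}(x,y)\ge c/\sigma(B(x,t))$ when $\rho(x,y)\le t$ and $1\le\tau\le2$.

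**(F3)** Let $\psi$ be smooth and supported in a fixed compact subinterval of $(0,\infty)$. Then $|\psi(rD)(x,y)|\le C\Omega_r(x,y)$ for $r\le1$. The constant depends on $\psi$ only through bounds for finitely many derivatives [KP, §3].

For $M>d$, the kernels $r^{-d}(1+\rho/r)^{-M}$ have integrals $\asymp1$, are uniformly bounded on $L^2$, and are stable under composition up to a constant. Moreover $\Omega_r(x,y)\asymp\Omega_{r'}(x',y)$ if $r\le r'\le2r$ and $\rho(x,x')\le r$. Together with (F2), this gives
$$(\Omega_rP_{r^2})(x,y)\asymp\Omega_r(x,y).\tag{2}$$

**Definition.** Let $0\le\alpha<2$. A *kernel of order $\alpha$* is a symmetric continuous function $k:X^2\to(-\infty,\infty]$, finite off the diagonal, such that
$$k(\cdot,y)=\sum_\nu\kappa(\xi_\nu)e_\nu(y)e_\nu\quad\text{in }L^2\text{ for every }y.$$
Here $\kappa$ is smooth on $[\xi_1/2,\infty)$, with $\kappa(\xi)\asymp\xi^{-d-\alpha}$ and $|\kappa^{(i)}(\xi)|\le C_i\xi^{-d-\alpha-i}$ for all $i$.

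If $\alpha>0$, the series converges absolutely and uniformly by (F1). If $\alpha=0$, we require in addition that $k=+\infty$ on the diagonal and that, for some $c_*>0$, all $\Xi\ge1$, all $x$, and all distinct $x_1,\dots,x_n$,
$$\sum_{\xi_\nu\le\Xi}\kappa(\xi_\nu)e_\nu(x)^2\ge c_*\log\Xi-C,\tag{3}$$
$$c\sum_{\xi_\nu\le\Xi}\kappa(\xi_\nu)\hat\mu_n(\nu)^2\le\sum_{i\ne j}k(x_i,x_j)+c_*n\log\Xi+C(n+n^2\Xi^{-d}).\tag{4}$$

In both examples below, (4) follows from the classical truncation argument for energy lower bounds.

**Riesz kernels.** For $-2<s\le0$, the kernel $k=K_s-I_s$ on $\mathbb S^d$ has order $\alpha=-s$. Indeed, by the Funk–Hecke formula, its eigenvalue on spherical harmonics of degree $l\ge1$ is
$$2^{d-2-s}\frac{\Gamma(\frac{d+1}2)\Gamma(\frac{d-s}2)}{\sqrt\pi\,\Gamma(1+\frac s2)}\cdot\frac{\Gamma(l+\frac s2)}{\Gamma(l+d-\frac s2)} .$$
With $\xi^2=l(l+d-1)$, this defines $\kappa(\xi)$ for $\xi\ge\xi_1$, and we extend it smoothly and positively. Stirling's expansion gives the required bounds on $\kappa$.

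Let $s=0$. The eigenvalue times its multiplicity is $\frac12\big(\frac1l+\frac1{l+d-1}\big)$, so (3) holds with $c_*=1$. To prove (4), use
$$-\log|x-y|=\frac12\int_0^\infty\big(e^{-a|x-y|^2}-e^{-a}\big)\frac{da}a.$$
For $t\ge1$, the kernel $g=\frac12\int_{t^2}^\infty e^{-a|x-y|^2}\frac{da}a$ is nonnegative and has mean $\bar g\le Ct^{-d}$. The kernel $k'=k-g+\bar g$ extends smoothly to the diagonal, has mean zero, and satisfies $k'(x,x)=\log t+O(1)$. Its eigenvalues are nonnegative because Gaussians are positive definite. They are also at least $\kappa(\xi_\nu)-\bar g$. Take $t$ to be a large constant multiple of $\Xi$, so that they are at least $\kappa(\xi_\nu)/2$ for $\xi_\nu\le\Xi$. Summing $k\ge k'-\bar g$ over $i\ne j$ gives (4).

**Green kernels on surfaces.** The kernel $G$ has order $0$, with $\kappa(\xi)=V^{-1}\xi^{-2}$ and $c_*=\frac1{2\pi}$. The local Weyl law $\sum_{\xi_\nu\le\Xi}e_\nu(x)^2=\frac V{4\pi}\Xi^2+O(\Xi)$ [H] gives (3). For $t=\Xi^{-2}$ it also shows that
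$$G'(x,y)=\sum_\nu\kappa(\xi_\nu)e^{-t\xi_\nu^2}e_\nu(x)e_\nu(y)$$
satisfies $G'(x,x)=c_*\log\Xi+O(1)$. Since $G-G'=V^{-1}\int_0^t(P_\tau-1)\,d\tau\ge-t/V$, summing over $i\ne j$ gives (4).

## 3. The general theorem and preliminary bounds

Fix a kernel $k$ of order $\alpha$, a greedy sequence with $m$ initial points, and $N\ge m$. Put $h=N^{-1/d}$ and $U_n=\sum_{j\le n}k(\cdot,x_j)$. For $m\le n\le N$ define
$$H_n=\begin{cases}\sum_{i,j\le n}k(x_i,x_j),&\alpha>0,\\[2pt] \sum_{i\ne j\le n}k(x_i,x_j)+c_*n\log(1/h),&\alpha=0,\end{cases}$$
and put
$$A=Nh^\alpha+\max\{0,H_m,\dots,H_N\}.$$

**Theorem 4.** *If $0\le\alpha<\alpha_d$, then $A\le CN^{1-\alpha/d}$. If $\alpha_d\le\alpha<2$, then $A\le C_\delta N^{1-\frac2{2d+\alpha-2}+\delta}$ for every $\delta>0$.*

We use a small parameter $0<\gamma<(2-\alpha)/4$, chosen in §7. Constants $c,C$ may depend on $X,k,\gamma$ and the initial points, but never on $N$.

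We decompose the energy using Calderón's reproducing formula. Fix a real smooth $\varphi$ supported in $[\xi_1/2,\xi_1]$ with $\int\varphi(a)^2\frac{da}a=1$. Then $\int_0^1\varphi(r\xi_\nu)^2\frac{dr}r=1$ for all $\nu$. On $X\times(0,1)$ use the measure $d\lambda=d\sigma(y)\frac{dr}r$. Put
$$q=\frac{d+\alpha}2,\qquad b_r=\varphi(rD)\kappa(D)^{1/2},\qquad f_n(y,r)=\sum_{j\le n}b_r(y,x_j),\qquad g_n^r=P_{r^2}\mu_n-n .$$
We have $f_n(\cdot,r)=\varphi(rD)\kappa(D)^{-1/2}U_n$, and this operator annihilates constants. So (F3) gives, for every real number $a$,
$$|b_r(y,x)|\le C_0r^q\Omega_r(y,x),\qquad |f_n(y,r)|\le Cr^{-q}\big(\Omega_r|U_n-a|\big)(y).\tag{5}$$
By (2), for $n<n'$,
$$\sum_{j=n+1}^{n'}\Omega_r(y,x_j)\asymp\Omega_r\big(n'-n+g^r_{n'}-g^r_n\big)(y).\tag{6}$$

**Lemma 5.** *For $m\le n\le N$ we have $|H_n|\le CA$ and*
$$\sum_\nu\min\{1,(h\xi_\nu)^{-\gamma}\}\,\kappa(\xi_\nu)\hat\mu_n(\nu)^2\le CA,\tag{7}$$
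$$\int\min\{1,(r/h)^\gamma\}f_n^2\,d\lambda\le CA,\tag{8}$$
$$\|g_n^r\|_2^2\le CAr^{-d-\alpha}\qquad(h\le r\le1).\tag{9}$$

*Proof.* If $\alpha>0$, then $H_n=\sum_\nu\kappa(\xi_\nu)\hat\mu_n(\nu)^2\in[0,A]$, which gives (7). If $\alpha=0$, apply (4) with $\Xi=2^i/h$, $i\ge0$. This gives $H_n\ge-CN$ and
$$\sum_{\xi_\nu\le2^i/h}\kappa(\xi_\nu)\hat\mu_n(\nu)^2\le C(1+i)A.$$
Summing with weights $2^{-i\gamma}$ gives (7).

Parseval's identity and (7) give (8). They also give (9), because for $r\ge h$ and $\xi\geq\xi_1$,
$$e^{-2r^2\xi^2}\le Cr^{-d-\alpha}\kappa(\xi)\min\{1,(h\xi)^{-\gamma}\}.\qquad\square$$

## 4. A local energy inequality

Let $\mathbb H=\{z\ne0:\operatorname{Re}z\ge0\}$ and $0<\varepsilon\le1$. Call $u:X\times\mathbb H\to\mathbb C\setminus\{0\}$ *admissible* if it is continuous, holomorphic in $z$ for $\operatorname{Re}z>0$, positive for $z>0$, and satisfies:

* **(A1)** $|\arg u(x,z)|\le(1-\frac\gamma2)\pi$, and $\arg u(x,-it)\ge\frac{\gamma\pi}2$ for $t>0$.
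* **(A2)** $\gamma\le|u(x,z)|/u(x,|z|)\le2/\gamma$.
* **(A3)** $(t/r)^\gamma\le u(x,r)/u(x,t)\le(t/r)^2$ for $0<r\le t$.
* **(A4)** $u(y,r)\le\big(1+\varepsilon\rho(x,y)/r\big)^2u(x,r)$ for $r>0$.

For such $u$, put
$$w=\frac u{1+u},\qquad v=\frac u{(1+u)^2}.$$
Define the weighted energy and the dissipation by
$$F_n^u=H_n-\int(1-w)f_n^2\,d\lambda,\qquad\mathcal D_j^u=\int v(y,r)\,|f_{j-1}(y,r)|\,r^q\,\Omega_r(y,x_j)\,d\lambda .$$
The first integral converges, since $1-w\le C_ur^\gamma$ by (A3) and $\|f_n(\cdot,r)\|_2^2\le Cn^2r^\alpha$ by (5). Note that $F_n^u\le H_n$. For $\alpha>0$ we simply have $F_n^u=\int wf_n^2\,d\lambda$.

**Lemma 6.** *There are $\varepsilon,c,C>0$ such that, for every admissible $u$ and $m<j\le N$,*
$$F_j^u-F_{j-1}^u+c\,\mathcal D_j^u\le Ch^\alpha+C\int_{r>h}r^\alpha w(y,r)\,\Omega_r(y,x_j)\,d\lambda .\tag{10}$$

*Proof.* Write $x=x_j$, $U=U_{j-1}$, $f=f_{j-1}$ and $b=b_r(y,x)$. The greedy rule says that
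$$W:=U-U(x)\ge0.$$
Let $\overline W(t)$ be the mean of $W$ over $B(x,t)$, and put
$$Q=\int_0^\infty v(x,t)\overline W(t)\frac{dt}t.$$
Let $S=k(x,x)$ if $\alpha>0$, and $S=c_*\log(1/h)$ if $\alpha=0$. Then
$$F_j^u-F_{j-1}^u=2\Big[U(x)-\int(1-w)fb\,d\lambda\Big]+\Big[S-\int(1-w)b^2d\lambda\Big].\tag{11}$$

*Step 1: the second bracket.* We have $S\le\int_{r>h}b^2d\lambda+Ch^\alpha$. For $\alpha>0$ this follows from $S=\int b^2d\lambda$ and $b^2\le Cr^\alpha\Omega_r(y,x)$. For $\alpha=0$ it follows from (3), since $\int_h^1\varphi(r\xi_\nu)^2\frac{dr}r=1$ when $\xi_\nu\le\xi_1/(2h)$.

Hence the second bracket is at most $Ch^\alpha+\int_{r>h}wb^2d\lambda$. This is bounded by the right side of (10).

*Step 2: a representation of the weight.* We use the classical Stieltjes representation (cf. [SSV]). By (A1), $|1+u|\asymp1+|u|$. By (A2) and (A3), $w(x,\cdot)$ is therefore bounded on $\mathbb H$ and is $O(|z|^{-\gamma})$ at infinity. Apply the residue theorem to $2z\,w(x,z)/(z^2-r^2)$ in the right half-plane, and use $w(x,\bar z)=\overline{w(x,z)}$. This gives
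$$w(x,r)=\int_0^\infty\frac{t^2}{t^2+r^2}\,\Pi(dt),\qquad\Pi(dt)=\frac2\pi\operatorname{Im}w(x,-it)\frac{dt}t .$$
Since $\operatorname{Im}w=\operatorname{Im}u/|1+u|^2$, conditions (A1) and (A2) give
$$\Pi(dt)\ge c\,v(x,t)\frac{dt}t .$$
Letting $r\to0$ shows that $\Pi$ is a probability measure. Thus $1-w(x,r)=\int\frac{r^2}{r^2+t^2}\Pi(dt)$.

*Step 3: the first bracket with the weight frozen at $x$.* For $\xi\ge\xi_1$, the substitution $r=a/\xi$ gives
$$\Psi(\xi):=\int_0^1(1-w(x,r))\varphi(r\xi)^2\frac{dr}r=\iint e^{-\tau t^2\xi^2}\,\Phi(\tau)\,d\tau\,\Pi(dt).$$
Here $\Phi(\tau)=\int a^2e^{-a^2\tau}\varphi(a)^2\frac{da}a$ is a fixed, continuous, strictly positive probability density on $(0,\infty)$.

Since $\Psi(\xi)\le C_u\xi^{-\gamma}$, the series $\sum_\nu\Psi(\xi_\nu)\kappa(\xi_\nu)\hat\mu_{j-1}(\nu)e_\nu(x)$ converges absolutely by (F1). Evaluating it in two ways by Fubini's theorem gives
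$$\int(1-w(x,r))fb\,d\lambda=\iint (P_{\tau t^2}U)(x)\,\Phi(\tau)\,d\tau\,\Pi(dt).$$
Now $(P_{\tau t^2}U)(x)-U(x)=(P_{\tau t^2}W)(x)$. This is nonnegative, and by (F2) it is at least $c\overline W(t)$ for $1\le\tau\le2$. Therefore
$$U(x)-\int(1-w(x,r))fb\,d\lambda\le-cQ .\tag{12}$$
In particular $Q$ is finite.

*Step 4: unfreezing the weight.* Put $\Lambda=1+\rho(x,y)/r$. By (A4), the ratio $u(y,r)/u(x,r)$ lies in $[\Lambda^{-2},\Lambda^2]$ and differs from $1$ by at most $\varepsilon\Lambda^2$. Hence
$$|w(y,r)-w(x,r)|\le\varepsilon\Lambda^4v(x,r),\qquad v(y,r)\le\Lambda^2v(x,r).$$
Let
$$Q'=\int v(x,r)\Lambda^4|f|\,r^q\Omega_r(y,x)\,d\lambda .$$
Then $\mathcal D_j^u\le Q'$. Also, the first bracket in (11) differs from the left side of (12) by at most $C_0\varepsilon Q'$.

By (5) with $a=U(x)$, and composition of kernels,
$$\begin{aligned}Q'&\le C\int_0^1v(x,r)\int_X r^{-d}\Big(1+\frac{\rho(x,z)}r\Big)^{-d-3}W(z)\,d\sigma(z)\frac{dr}r\\&\le C\sum_{i\ge0}8^{-i}\int_0^1v(x,r)\overline W(2^ir)\frac{dr}r .\end{aligned}$$
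By (A3), $v(x,r)\le4^iv(x,2^ir)$. Hence $Q'\le CQ$.

None of these constants depends on $u$ or $\varepsilon$. For $\varepsilon$ small enough, the first bracket in (11) is thus at most $-cQ/2\le-c'\mathcal D_j^u$. $\square$

We fix this $\varepsilon$ from now on.

## 5. Exceptional sets

Let $0<\eta_0\le\frac14$ be a constant to be chosen in §7. *Until it is chosen, all constants are independent of $\eta_0$.*

For a power of two $T\in[1,N]$, define
$$\eta_T=\eta_0(T/N)^\gamma,\qquad r_T=\Big(\frac A{(\eta_TT)^2}\Big)^{1/(d+\alpha)},\qquad\mathcal L_T=\{2^ir_T:\ i\ge1,\ 2^ir_T<1\}.$$
Since $A\ge Nh^\alpha=N^2h^{d+\alpha}$, we have $r_T\ge h$. Since $A\ge1$, we have $r_1\ge1$ and $\mathcal L_1=\emptyset$.

For $\ell\in\mathcal L_T$, put
$$\tau_\ell=\lceil\eta_TT(r_T/\ell)^\gamma\rceil,\qquad\delta_\ell=(r_T/\ell)^p,\qquad p=d+\alpha-2\gamma .$$
For such $\ell$ we have $\eta_TT=A^{1/2}r_T^{-q}\ge r_T^{-1}\ge(\ell/r_T)^\gamma$. Therefore
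$$\tau_\ell\le2\eta_TT(r_T/\ell)^\gamma\le T/2.\tag{13}$$

**Lemma 7.** *Let $m\le n\le N-T/2$ and $\ell\in\mathcal L_T$. There is a closed set $Y_\ell=Y_\ell(n,T)\subset X$ with the following properties.*

*(a) It is covered by at most $C_1\delta_\ell\ell^{-d}$ balls of radius $\ell$.*

*(b) If $y\notin Y_\ell$ and $\ell\le r<\min(2\ell,1)$, then*
$$f_n(y,r)^2\le C\sum_{j=n+1}^{n+\tau_\ell}|f_{j-1}(y,r)|\,r^q\,\Omega_r(y,x_j).$$

*Proof.* Write $\tau=\tau_\ell$. Let
$$Z=\Omega_\ell\big(|g_n^\ell|+|g_{n+\tau}^\ell|\big),\qquad Y_\ell=\{Z\ge c_1\tau\},$$
where $c_1$ is a small constant.

(b) We have $f_n(\cdot,r)=\varphi(rD)\kappa(D)^{1/2}e^{\ell^2D^2}g_n^\ell$. So (F3) gives $|f_n(y,r)|\le Cr^qZ(y)$.

Put $a_j=C_0r^q\Omega_r(y,x_j)$. By (6) at scale $\ell$,
$$\sum_{j=n+1}^{n+\tau}a_j\ge r^q\big(c\tau-CZ(y)\big).$$
Fix $c_1$ so small that this sum is at least $|f_n(y,r)|$ whenever $y\notin Y_\ell$.

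Suppress the argument $(y,r)$. Let $J\in(n,n+\tau]$ be the first index with $\sum_{j=n+1}^Ja_j\ge|f_n|/2$. Since $|f_j-f_{j-1}|\le a_j$ by (5), we have $|f_{j-1}|\ge|f_n|/2$ for $n<j\le J$. Hence $\sum_{j=n+1}^Ja_j|f_{j-1}|\ge f_n^2/4$.

(a) Take a maximal $\ell$-separated subset of $Y_\ell$, with $L$ points. The balls of radius $\ell/2$ around these points are disjoint, and $Z\ge c\tau$ on them. By (9),
$$L\ell^d\tau^2\le C\|Z\|_2^2\le CA\ell^{-d-\alpha}.$$
Since $\tau^2\ge Ar_T^{-d-\alpha}(r_T/\ell)^{2\gamma}$, we get $L\le C_1\delta_\ell\ell^{-d}$. $\square$

## 6. Weights adapted to the exceptional sets

Set $Y_{r_T}=X$ and $\delta_{r_T}=1$. By Lemma 7(a), $Y_\ell$ is empty unless $\ell$ belongs to
$$\mathcal L_T^*=\{r_T\}\cup\{\ell\in\mathcal L_T:\ \ell^d\le C_1\delta_\ell\}.$$
Put
$$\beta=2-3\gamma,\qquad\theta=\beta-\alpha-\gamma\in(0,d),\qquad R_\ell(x)=\ell+\varepsilon\operatorname{dist}(x,Y_\ell).$$
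A *$T$-weight* is a function
$$u_{n,T}(x,z)=\frac1{\eta_T}\sum_{\ell\in\mathcal L_T^*,\ Y_\ell\ne\emptyset}\Big(\frac\ell z\Big)^\gamma\Big(\frac\ell{z+R_\ell(x)}\Big)^\beta,\tag{14}$$
where $m\le n\le N-T/2$ and the powers are principal. For $T=1$ only the term $\ell=r_1$ occurs, and no $n$ is needed.

If $y\in Y_\ell$ and $r<2\ell$, the single term indexed by $\ell$ shows that the associated $w$ satisfies
$$1-w(y,r)\le9\eta_T(r/\ell)^\gamma\le C\eta_T\min\{1,(r/h)^\gamma\}.\tag{15}$$

The error incurred over a time window of length $2T$ will be measured by
$$\mathcal E_T=\frac T{\eta_T}\sum_{\ell\in\mathcal L_T^*}(\ell/h)^{2\gamma}\,\ell^\alpha\,\delta_\ell^{\theta/d}.\tag{16}$$

**Lemma 8.** *Let $u$ be a $T$-weight, let $w=u/(1+u)$, and put $\tilde u(x,z)=(r_T/z)^\gamma w(x,z)$. Then $u$ and $\tilde u$ are admissible. If $m\le n\le n'\le N$ and $n'-n\le2T$, then*
$$F_{n'}^u\le F_n^u+C\mathcal E_T,\qquad\sum_{j=n+1}^{n'}\mathcal D_j^{\tilde u}\le C(A+\mathcal E_T).\tag{17}$$
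*The times $n,n'$ need not be related to the time used to define $u$.*

*Proof. Admissibility.* By conjugation symmetry we may assume $\operatorname{Im}z\le0$. Each term of (14) has argument in $[\gamma|\arg z|,(1-\gamma)\pi]$. Its modulus is between one and two times its value at $|z|$. Numbers in a sector of opening $(1-\gamma)\pi$ satisfy $|\sum z_i|\ge\gamma\sum|z_i|$. So $u$ satisfies (A1), and
$$\gamma\le|u(x,z)|/u(x,|z|)\le2.$$
Condition (A3) holds term by term, even with upper exponent $2-2\gamma$. Condition (A4) holds because $R_\ell$ is $\varepsilon$-Lipschitz.

Next, $0\le\arg w\le\arg u$ and $\gamma(1+|u|)\le|1+u|\le1+|u|$. These give (A1) and (A2) for $\tilde u$. On the positive axis, the map $u\mapsto u/(1+u)$ is increasing and does not increase ratios larger than one. This gives (A3) and (A4) for $\tilde u$.

*The integral of $u$.* For $r\ge h$ we have $(\ell/r)^\gamma\le(\ell/h)^{2\gamma}(r/\ell)^\gamma$. Therefore
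$$\int_h^\infty r^\alpha\Big(\frac\ell r\Big)^\gamma\Big(\frac\ell{r+R_\ell}\Big)^\beta\frac{dr}r\le C(\ell/h)^{2\gamma}\ell^\alpha(\ell/R_\ell)^\theta .$$
For all $t>0$ we have $\sigma\{R_\ell\le t\ell\}\le\min(1,Ct^d\delta_\ell)$. This follows from Lemma 7(a), and it is trivial for $\ell=r_T$. Since $\theta<d$, it follows that $\int(\ell/R_\ell)^\theta d\sigma\le C\delta_\ell^{\theta/d}$. Hence
$$T\int_{r>h}r^\alpha u\,d\lambda\le C\mathcal E_T.\tag{18}$$

*Summing (10).* We claim that, for both $u$ and $\tilde u$, the right sides of (10) for $n<j\le n'$ have sum at most $C\mathcal E_T$.

The terms $Ch^\alpha$ and the scales $h<r\le r_T$ contribute at most
$$CTr_T^\alpha\big(1+\log(r_T/h)\big).$$
This is bounded by a constant times the term $\ell=r_T$ of (16).

For $r>r_T$ we have $\tilde u/(1+\tilde u)\le w$, so it suffices to treat $w$. By (6) and (9),
$$\sum_{j=n+1}^{n'}\Omega_r(\cdot,x_j)\le C(T+Z_r),\qquad Z_r=\Omega_r\big(|g_n^r|+|g_{n'}^r|\big),\qquad\|Z_r\|_2^2\le CAr^{-d-\alpha}.$$
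Since $w\le\min(1,u)$, we have $w(T+Z_r)\le2Tu+Z_r^2/T$. By (18), the scales $r>r_T$ contribute at most
$$C\mathcal E_T+CAT^{-1}r_T^{-d}=C\mathcal E_T+C\eta_T^2Tr_T^\alpha\le C\mathcal E_T .$$
This proves the claim and the first inequality in (17).

For the second inequality, note that $u\ge\frac14$ when $r\le r_T$, so $w\ge\frac15$ there. Thus $1/(1+\tilde u)\le5\min\{1,(r/h)^\gamma\}$ for all $r$. Lemma 5 then gives $|F_n^{\tilde u}|+|F_{n'}^{\tilde u}|\le CA$. Now sum (10) for $\tilde u$. $\square$

The next lemma lets us pass from a $T$-weight to a $2T$-weight at small cost.

**Lemma 9.** *Suppose $m+2T\le N'\le N$, and let $u$ be a $T$-weight. There are an integer $n\in(N'-2T,N'-T]$ and a $2T$-weight $u'$ such that*
$$F_n^u\le F_n^{u'}+C\eta_T(A+\mathcal E_T).$$

*Proof.* For each of the $T$ integers $n$ in this interval, consider $u'=u_{n,2T}$ and $w'=u'/(1+u')$. Let
$$\mathcal G_n=\bigcup_{\ell\in\mathcal L_{2T}}\big\{(y,r):\ y\notin Y_\ell(n,2T),\ \ell\le r<\min(2\ell,1)\big\}.$$
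At every point outside $\mathcal G_n$, the bound (15) applies to $w'$; for $r<2r_{2T}$ use $Y_{r_{2T}}=X$. Since $w-w'\le\min(w,1-w')$ and $\eta_{2T}\asymp\eta_T$, inequality (8) gives
$$F_n^u-F_n^{u'}=\int(w-w')f_n^2\,d\lambda\le C\eta_TA+\int_{\mathcal G_n}wf_n^2\,d\lambda .$$

Apply Lemma 7(b) to the last integral and average over $n$. For a fixed $r\in[\ell,2\ell)$, each index $j$ occurs for at most $\tau_\ell$ values of $n$. By (13), applied with $2T$ in place of $T$, all these indices lie in $(N'-2T,N']$, and $\tau_\ell/T\le C\eta_T(r_T/r)^\gamma$. Hence
$$\frac1T\sum_n\int_{\mathcal G_n}wf_n^2\,d\lambda\le C\eta_T\sum_{j=N'-2T+1}^{N'}\int_{r\ge r_{2T}}\tilde u\,|f_{j-1}|\,r^q\,\Omega_r(y,x_j)\,d\lambda .$$
Since $r_{2T}\asymp r_T$, we have $\tilde u\le C$ for $r\ge r_{2T}$. So $\tilde u\le C\tilde u/(1+\tilde u)^2$ there. The right side is therefore at most $C\eta_T\sum_j\mathcal D_j^{\tilde u}$, which is at most $C\eta_T(A+\mathcal E_T)$ by (17). Choose $n$ for which the integral over $\mathcal G_n$ is at most its average. $\square$

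## 7. Proofs of the theorems

### Proof of Theorem 4

Choose $N'\in[m,N]$ maximizing $H_{N'}$. Put $T_i=2^i$ and $n_0=N'$, and let $u_0$ be the $1$-weight. Since $r_1\ge1$, inequalities (15) and (8) give
$$H_{N'}\le F_{n_0}^{u_0}+C\eta_1A .$$

Suppose we have a $T_i$-weight $u_i$ and a time $n_i\ge m$ in $(N'-T_i,N']$.

If $N'\ge m+2T_i$, Lemma 9 provides a time $n_{i+1}\in(N'-T_{i+1},N'-T_i]$ and a $T_{i+1}$-weight $u_{i+1}$. Together with (17), it gives
$$F_{n_i}^{u_i}\le F_{n_{i+1}}^{u_i}+C\mathcal E_{T_i}\le F_{n_{i+1}}^{u_{i+1}}+C\eta_{T_i}A+C\mathcal E_{T_i}.$$

Otherwise $n_i-m<2T_i$, and we stop. In that case (17) gives
$$F_{n_i}^{u_i}\le F_m^{u_i}+C\mathcal E_{T_i}\le H_m+C\mathcal E_{T_i}.$$

Add these inequalities. We have $\sum_T\eta_T\le C\eta_0$ and $H_m\le C\log(2N)\le CNh^\alpha$, where $T$ runs over the powers of two in $[1,N]$. Therefore
$$A\le CNh^\alpha+C\eta_0A+C\sum_T\mathcal E_T .$$
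Fix $\eta_0$ so small that $C\eta_0\le\frac12$. From now on constants may depend on $\eta_0$. We have shown that
$$A\le CNh^\alpha+C\sum_T\mathcal E_T.\tag{19}$$

The exponent of $\ell$ in (16) is $\alpha+2\gamma-p\theta/d$. As $\gamma\to0$, it tends to
$$\chi=\alpha-\frac{(d+\alpha)(2-\alpha)}d=\frac{\alpha^2+2(d-1)\alpha-2d}d .$$
This is negative exactly when $\alpha<\alpha_d$.

**Case $\alpha<\alpha_d$.** Put $\zeta=\frac{\alpha+2\gamma}{d+\alpha}$. Since $\alpha<d$, we can choose $\gamma$ so small that
$$\alpha+2\gamma-p\theta/d<0\qquad\text{and}\qquad\zeta':=1-2\zeta-\gamma(1+2\zeta)>0 .$$
The sum in (16) is then at most a constant times its term $\ell=r_T$. Write $A=MNh^\alpha$, where $M\ge1$. Then $(r_T/h)^{d+\alpha}=MN^2/(\eta_TT)^2$, so
$$\mathcal E_T\le C\eta_T^{-1}Th^\alpha(r_T/h)^{\alpha+2\gamma}\le CNh^\alpha M^\zeta(T/N)^{\zeta'}.$$
Now (19) gives $M\le C+CM^\zeta$. Since $\zeta<1$, we conclude that $M\le C$.

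**Case $\alpha_d\le\alpha<2$.** Write $\lessapprox$ for an inequality up to a factor $C_\gamma N^{C'\gamma}$, where $C'$ is independent of $\gamma$. Since $k$ is bounded, $1\le A\le CN^2$. Thus $h$, $r_T$ and $\ell$ lie between constant multiples of fixed powers of $N$. Also $\eta_T^{-1}\lessapprox1$. Each term of $\mathcal E_T$ is therefore
$$\lessapprox T(A/T^2)^{(2-\alpha)/d}\,\ell^{\chi},\qquad\text{where now }\chi\ge0 .$$

For $\ell=r_T$, this is $\lessapprox T(A/T^2)^{\zeta_1}$ with $\zeta_1=\frac\alpha{d+\alpha}$.

Every other $\ell\in\mathcal L_T^*$ satisfies $\ell^{2d+\alpha}\lessapprox A/T^2$. Its term is thus $\lessapprox T(A/T^2)^{\zeta_2}$, where
$$\zeta_2=\frac{2-\alpha}d+\frac\chi{2d+\alpha}=\frac2{2d+\alpha}.$$

We have $\zeta_2\le\zeta_1<\frac12$, so both bounds increase with $T$. There are $O(\log^2(2N))$ terms in all. Moreover $Nh^\alpha\le N(A/N^2)^{\zeta_1}$ and $A/N^2\le C$. So (19) gives $A\lessapprox N(A/N^2)^{\zeta_2}$, that is,
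$$A\lessapprox N^{2-\frac1{1-\zeta_2}}=N^{1-\frac2{2d+\alpha-2}} .$$
Taking $\gamma$ small in terms of $\delta$ completes the proof. $\square$

### Proof of Theorem 1

Apply Theorem 4 to $k=K_s-I_s$, with $\alpha=-s$. For $s<0$ we have $K_s(x,x)=0$, so
$$H_N=E_s(\omega_N)-I_sN^2.$$
For $s=0$ we have
$$H_N=E_0(\omega_N)-I_0N(N-1)+\tfrac1dN\log N.$$
Since $H_N\le A$, all the upper bounds follow. The lower bounds hold for every configuration, by the known results (1). $\square$

### Proof of Theorem 3

Here $d=2$, $\alpha=0$ and $c_*=\frac1{2\pi}$. Theorem 4 and Lemma 5 give $|H_N|\le CA\le CN$, which is the energy statement.

For the Wasserstein bound we use heat smoothing, as in [Ste]. Let $\phi=N^{-1}P_{h^2}\mu_N$. Transporting mass along the heat kernel and using (F2) gives $W_2(\mu_N/N,\phi\sigma)\le Ch$. Peyre's inequality [P] states that $W_2(\phi\sigma,\sigma)\le2\|\phi-1\|_{\dot H^{-1}(\sigma)}$. By (7),
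$$\|\phi-1\|_{\dot H^{-1}(\sigma)}^2=N^{-2}\sum_\nu\xi_\nu^{-2}e^{-2h^2\xi_\nu^2}\hat\mu_N(\nu)^2\le CAN^{-2}\le CN^{-1}.$$
Since $h=N^{-1/2}$, the triangle inequality finishes the proof. $\square$
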